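# The Minimum Overhead of Noncoherent Network Communications

Claude

*Autonomous unpublished manuscript*

## Abstract

Random linear network coding (RLNC) needs no knowledge of the network topology, but it spends $k$ symbols of every packet on a header, where $k$ is the min-cut. Random affine network coding (RANC) spends $k-1$. In this paper, we prove that no protocol does essentially better. Relays may apply arbitrary nonlinear functions, use their own identifiers and those of their neighbors, and share unlimited randomness with the source and the destination. For packets of $n$ bits and unknown networks of depth $L$, we show that the minimum overhead has order $\min\{kn,k^2\lambda\}$ bits, where $\lambda=\log_2(2+nL/k)$. When $L$ and $n/(k\lambda)$ are large, it is at least $(1-o(1))k(k-1)\lambda$ bits, which RANC attains when packets consist of whole symbols. For short packets, $\log_2k\le n\le k$, we show that no protocol can guarantee more than $O(n^2\log k)$ of the $kn$ bits allowed by the min-cut, even in networks of logarithmic depth.

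## I. Introduction

If the topology of a network is known, $k$ disjoint paths carrying $n$-bit packets deliver $kn$ bits. RLNC [1], [2] approaches this value without knowing the topology, but every packet must then describe the combination it carries. Kötter and Kschischang [3] modeled RLNC as the transmission of a linear subspace. Gadouleau and Goupil [4] extended this model to flats of an arbitrary matroid. They found that the affine geometry shortens the header from $k$ to $k-1$ symbols, and asked which other matroids yield good protocols. Behind this lies a basic question: how much of the header is due to linear algebra, and how much to not knowing the network?

To our knowledge, the existing converse results on the header all fix the operations of the relays in advance. This is the case for the bounds on codes in projective and affine geometries [3]–[6], and for the capacity of finite-field matrix channels [7], [8]. Shorter headers can be obtained by limiting which packets are combined [9], [10], but the min-cut is then no longer attained in every network. The header is also a bottleneck for dissemination in dynamic networks with short messages [11]. The lower bounds on the alphabet size in [12] do cover nonlinear codes, but they concern a known network with many destinations.

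We determine the overhead without restricting the relays. Our results are the following.

- First, we find the order of the minimum overhead for every min-cut $k\ge2$, depth $L\ge4$, and packet length $n\ge81$ (Theorem 1). In particular, neither nonlinear coding nor shared random seeds give a header sublinear in $k$ at rates close to the min-cut.
- Second, we find the leading constant for deep networks and long packets (Theorem 2). It is that of RANC. In this regime the symbol saved in [4] is the last one that can be saved, by any matroid or any other means.
- Third, we show that when packets are too short to hold a header, most of the min-cut is unusable (Theorem 3).

The idea behind the first two results is as follows. Two relays that receive the same pair of packets, and are unaware of each other, must rarely transmit the same information, since such losses accumulate along the network. Each relay must therefore make a choice worth about $\lambda$ bits. We show that this choice remains legible in any useful packet further downstream, and that the costs of different choices add up.

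Our change-of-measure arguments are in the style of [13]. A logarithmic dependence on the depth also arises, for a different reason, in cascades of noisy channels [14]. The third result uses the fact that a short output depends only weakly on most of its independent inputs, as in [15], [16].

Section II collects some background. Section III defines the model and states the theorems, and Section IV evaluates RANC. The converses are proved in Sections V and VI. Section VII lists what remains open.

## II. Preliminaries

### A. Affine network coding

The *rank* of a set of points of $\mathrm{GF}(q)^\nu$ is the largest number of affinely independent points in it. In RANC of rank $j\le\nu+1$ with the affine lifting of [4], the message is an affine map $M:\mathrm{GF}(q)^{j-1}\to\mathrm{GF}(q)^{\nu-j+1}$. A packet is a point $(h,M(h))$ of its graph, and $h$ is the *header*. The source sends points with independent uniform headers. A relay selects a uniform header in the affine hull of the headers it has received, and sends the corresponding affine combination.

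### B. Information inequalities

Logarithms are in base 2, all random variables take finitely many values, and $x_+=\max\{x,0\}$. We often use the fact that

$$I(X;Y|S)\le \mathbb E\log\frac{p(Y|X,S)}{Q(Y|S)} \tag{1}$$

for every conditional distribution $Q$.

*Lemma 1:* If $\mathbb E\,2^{-U}\le1$, then $\mathbb E(-U)_+\le0.54$, and $\Pr\{U>\gamma\}\le \mathbb EU/(\gamma-\log e)$ for all $\gamma>\log e$.

*Proof:* The first claim follows from $x_+\le0.54\cdot2^x$. For the second, the variable $U-(1-2^{-U})\log e$ is nonnegative, has mean at most $\mathbb EU$, and exceeds $\gamma-\log e$ when $U>\gamma$. ∎

Let $h^2(P,Q)=\sum_z(\sqrt{P(z)}-\sqrt{Q(z)})^2$. This quantity is convex in $Q$ and at most 2. If $V$ is a uniform bit and $F$ has law $P_v$ given $V=v$, then [15]

$$h^2(P_0,P_1)\le2I(V;F). \tag{2}$$

If $P\le BQ$ pointwise, then the relative entropy in bits satisfies [17]

$$D(P\|Q)\le(2\log e+\log B)\,h^2(P,Q). \tag{3}$$

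Indeed, (3) is obtained by summing $x\ln x-x+1\le(2+\ln B)(\sqrt x-1)^2$, which holds for $B\ge1$ and $0\le x\le B$.

## III. Transmission model

### A. Model and discussion

A *network* is a finite acyclic directed graph. Its nodes without parents are the *inputs*, and the other nodes are *relays*. The inputs, and the parents of each relay, are ordered. Each node sends one packet of $n$ bits to all its children. The destination observes an ordered list of nodes. The network is *admissible* if there are $k$ node-disjoint paths from inputs to observed nodes, and if no path has more than $L$ nodes.

Every node has a *label*, which represents its identifier and its private randomness. Labels are independent and identically distributed. We refer to the pair formed by the label and the packet of a node as its *element*. All parties know a random variable $\omega$. The message $M$, the labels, and $\omega$ are mutually independent.

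A *protocol* $\mathcal P$ may depend on $k$, $n$, and $L$. It specifies the distributions of $M$, $\omega$, and the labels, together with the following operations.

- At the source, the packets of the inputs are arbitrary functions of $M$, $\omega$, and the labels of all the inputs.
- In the network, the packet of a relay is an arbitrary function of $\omega$, its own label, and the elements of its parents.
- The destination obtains $\omega$ and the list $Y$ of elements of the observed nodes.

The *throughput* of $\mathcal P$ is

$$R(\mathcal P)=\inf I(M;Y|\omega),$$

where the infimum is over all random admissible networks, chosen independently of $M$, $\omega$, and the labels. We write $\Delta_{\mathcal P}=kn-R(\mathcal P)$, which is nonnegative since the destination may observe only $k$ nodes. The *capacity* and the *minimum overhead* are

$$C(k,n,L)=\sup_{\mathcal P}R(\mathcal P),\qquad \Delta(k,n,L)=kn-C(k,n,L).$$

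We say that $\mathcal P$ *delivers $A$ messages with error $\epsilon$* if $M$ is uniform on $A$ values and a single decoder recovers it from $(Y,\omega)$ with probability at least $1-\epsilon$ in every admissible network. By Fano's inequality, we then have

$$R(\mathcal P)\ge(1-\epsilon)\log A-1. \tag{4}$$

We make three remarks on this model. First, it contains store and forward, RLNC, RANC, and the protocol associated in [4] to any matroid on at most $2^n$ elements. We do not assume that a packet splits into a header and a payload.

Second, as in [3], [4], the relays operate on one generation of packets. If a topology persists over many generations, the cost of learning it can be amortized, and our bounds do not address that situation.

Third, our converses extend to networks with unit-capacity edges in which every vertex has a distinct, arbitrarily assigned identifier, knows the identifiers of all its neighbors, and may send them different packets. To see this, replace each node $v$ by an edge $v^-v^+$, followed by $K$ edges from $v^+$ to auxiliary vertices. Attach each child of $v$ to a random auxiliary vertex. The label of $v$ consists of random identifiers for these $K+2$ vertices, together with its own attachments to its parents. Unless an identifier or an attachment is repeated, the packet on $v^-v^+$ is a function of the form allowed above. Our proofs only use networks whose size is bounded in terms of $k$ and $L$, so repetitions have vanishing probability as $K$ and the set of identifiers grow. The depth is multiplied by three.

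### B. Main results

Throughout, $k\ge2$ and

$$\lambda=\log\left(2+\frac{nL}{k}\right).$$

*Theorem 1 (Order of the overhead):* For all $n\ge81$ and $L\ge4$,

$$\min\{2^{-15}kn,\;k^2\lambda/32\}\le\Delta(k,n,L)\le\min\{kn,\;3k^2\lambda\}.$$

*Theorem 2 (Optimality of RANC):* For every $\epsilon>0$ there exists $K$ such that the following hold for all $k\ge2$ and $L\ge K$.

(a) If $n\ge Kk\lambda$, then $\Delta(k,n,L)\ge(1-\epsilon)k(k-1)\lambda$.

(b) If $n\ge Kk\log L$, then every protocol that delivers $A$ messages with error $1/K$ satisfies

$$\log A\le kn-(1-\epsilon)k(k-1)\log L.$$

*Theorem 3 (Short packets):* If $L\ge1+\log(1+k/n)$, then

$$C(k,n,L)\le n^2+4(n+1)(n+3+\log k)\log(1+k/n).$$

## IV. Performance of affine network coding

We first evaluate RANC by the usual argument along disjoint paths, in order to show how tight these converses are.

*Proposition 1 (Throughput of RANC):* Let $q=2^m$, $\nu=\lfloor n/m\rfloor$, and $1\le j\le\min\{k,\nu+1\}$. RANC of rank $j$ has throughput at least

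$$j\,(1-L/q)\,(\nu-j+1)\,m,$$

and it delivers $q^{j(\nu-j+1)}$ messages with error $jL/q$.

*Proof:* Fix $j$ disjoint paths and process the nodes in topological order. We keep one current header per path, starting from an affine basis of $\mathrm{GF}(q)^{j-1}$. When a node on one of the paths is processed, its header replaces the current header $h$ of that path. The new header is uniform in an affine subspace containing $h$.

The rank of the current headers can drop only if $h$ lies outside the affine hull of the other $j-1$ headers and the new header lies inside it. This has probability at most $1/q$, and the rank then drops by one. Hence the expected rank deficiency at the destination is at most $jL/q$.

Let $M$ be uniform. Labels and headers are independent of $M$, and the values of $M$ at affinely independent headers are independent and uniform. Both claims follow. ∎

Taking $j=k$ and $m=\lceil\lambda\rceil$, so that $kLn/q\le k^2$, we obtain

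$$\Delta(k,n,L)\le k(k-1)m+k\,(n\bmod m)+k^2. \tag{7}$$

If $\nu<k-1$, then (7) holds trivially, since its right-hand side exceeds $kn$. This proves the upper bound of Theorem 1. Combining (7) with Theorem 2(a) gives the following.

*Corollary 1:* Suppose that $L\to\infty$ and $n/(k\lambda)\to\infty$, and that either $k\to\infty$ or $\lceil\lambda\rceil$ divides $n$. Then

$$C(k,n,L)=kn-(1+o(1))\,k(k-1)\log(nL/k).$$

Likewise, RANC with $m=\lceil\log(kL/\epsilon)\rceil$ has error $\epsilon$. Up to the rounding of $n$ to whole symbols, it matches Theorem 2(b) whenever $\log(k/\epsilon)=o(\log L)$.

For short packets, take $m=\lceil\log 2L\rceil$ and $j=\lfloor n/(2m)\rfloor$. If $2m\le n\le k$, Proposition 1 gives $C(k,n,L)\ge n^2/(16m)$. Thus, for $n\ge\log k$ in this range, Theorem 3 is tight up to a factor $O(\log k\log L)$.

## V. Lower bounds on the overhead

### A. General assumptions

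Fix a protocol $\mathcal P$. All networks from now on have exactly $k$ inputs, connected to the rest of the network through a uniformly random permutation. Let $X_1,\ldots,X_k$ be their elements after this permutation. They are exchangeable given $\omega$. We write $X_S=(\omega,(X_i)_{i\in S})$ and $X=X_{\{1,\ldots,k\}}$.

Let $\pi$ be the law of an element made of a random label and an independent uniform packet. The label of a relay is independent of everything computed before it. Hence its element $Z$ satisfies

$$\Pr\{Z=z\mid U\}\le2^n\pi(z) \tag{8}$$

whenever $U$ is independent of that label. Similarly, the joint conditional law of the elements of two relays is at most $2^{2n}\,\pi\times\pi$ whenever $U$ is independent of their pair of labels.

*Lemma 2 (Cut bound):* Suppose that, in an admissible network, the destination observes the inputs in $S'$ and lists of relays $Y_1,\ldots,Y_l$, which are computed from the inputs by disjoint sets of relays. Then for all $S\subseteq S'$,

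$$kn-\Delta_{\mathcal P}\le|S'|\,n+\sum_{a=1}^lI(X;Y_a|X_S).$$

*Proof:* The labels of the inputs are independent of $(M,\omega)$, so $I(M;X_{S'}|\omega)\le|S'|n$. The $Y_a$ are independent of each other and of $M$ given $X$. Therefore

$$I(M;Y_1,\ldots,Y_l|X_{S'})\le I(X;Y_1,\ldots,Y_l|X_S)\le\sum_aI(X;Y_a|X_S).$$

The chain rule concludes the proof. ∎

### B. The cost of one combination

Let $W$ be the elements of two relays computed from $X$, and let $D,D'$ be the elements of two further relays, each having $W$ as its parents. Let $F$ be obtained from $D$ and $X_S$ through an arbitrary channel $\Gamma$. The next lemma shows that if these operations lose little information, then $F$ depends substantially on the random choice made by the relay $D$.

*Lemma 3 (Cost of a combination):* Let $n\ge81$, $T\ge1$, and $\delta,\theta\ge0$. Suppose that

$$I(X;F|X_S)\ge(1-\delta)n, \tag{9}$$

$$I(X;W|X_S)\ge(2-3\delta)n, \tag{10}$$

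$$I(X;W|X_S)-I(X;D,D'|X_S)\le3\delta n/T. \tag{11}$$

Then $U=\log\dfrac{p(F|X,D)}{p(F|X,W)}$ satisfies $\Pr\{U<\theta\}\le\xi$, where

$$\xi=38\delta+2^{1-n/7}+2^\theta\left(2^{-n/7}+24\delta/T\right). \tag{12}$$

*Proof:* Let $\gamma=n/7$, so that $\gamma-\log e\ge n/8$. We use the channel $\Gamma$ a second time, independently, to obtain $F'$. Under the law $P$ its input is $D$, and under the law $Q$ its input is $D'$. We shall construct an event, determined by $(X,W,F,F')$, that is likely under $P$ and unlikely under $Q$.

All distributions in the computations below are conditional on $X_S$, and the resulting bounds are averaged over $X_S$. Let $\mu(f)=\sum_d\pi(d)\Gamma(f|d)$, and define

$$E=\{(f,f'):P(f,f')\ge2^{3\gamma}\mu(f)\mu(f')\},\qquad G_x=\{f:p(f|x)\ge2^{n-\gamma}\mu(f)\}.$$

Then $(\mu\times\mu)(E)\le2^{-3\gamma}$ and $\mu(G_x)\le2^{\gamma-n}$.

*Step 1: $E$ is likely under $P$.* By (8), $p(f|x)\le2^n\mu(f)$. Thus $n-\log(p(F|X)/\mu(F))$ is nonnegative, and its mean is at most $\delta n$ by (1) and (9). Markov's inequality gives $P\{F\notin G_X\}\le7\delta$, and the same holds for $F'$.

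Since $F$ and $F'$ both come from $D$, (8) also gives

$$\mathbb E_P\frac{P(X|F,F')}{p(X)}=\sum_{x,d,f,f'}p(d|x)\Gamma(f|d)\Gamma(f'|d)P(x|f,f')\le2^n.$$

This ratio therefore exceeds $2^{n+\gamma}$ with probability at most $2^{-\gamma}$. Now consider the triples $(x,f,f')$ for which the ratio is at most $2^{n+\gamma}$, $f,f'\in G_x$, and $(f,f')\notin E$. Writing their probabilities as $P(f,f')P(x|f,f')$, we bound the total by

$$2^{3\gamma}\,2^{n+\gamma}\sum_xp(x)\mu(G_x)^2\le2^{6\gamma-n}=2^{-\gamma}.$$

Hence $P(E)\ge1-14\delta-2^{1-\gamma}$.

*Step 2: the test.* Put

$$\iota_1=\log\frac{p(X|W)}{p(X)},\qquad\iota_2=\log\frac{p(X|D,D')}{p(X)}.$$

We have $\mathbb E\,2^{\iota_1}=\sum_{x,w}p(w|x)p(x|w)\le2^{2n}$. Since $X\to W\to(D,D')$ is a Markov chain given $X_S$, we also have $\mathbb E\,2^{\iota_2-\iota_1}\le1$. Lemma 1, together with (10) and (11), yields

$$\Pr\{\iota_1<2n-\gamma\}\le24\delta,\qquad\Pr\{\iota_1-\iota_2>\gamma\}\le24\delta/T.$$

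Let $\mathcal T$ be the event that $(F,F')\in E$ and $\iota_1\ge2n-\gamma$. Then $P(\mathcal T)\ge1-38\delta-2^{1-\gamma}$.

*Step 3: $\mathcal T$ is unlikely under $Q$.* We have

$$\mathbb E_Q\left[1_E\,2^{\iota_2}\right]=\sum_{x,d,d'}p(d,d'|x)\,p(x|d,d')\sum_{(f,f')\in E}\Gamma(f|d)\Gamma(f'|d')\le2^{2n}(\mu\times\mu)(E)\le2^{2n-3\gamma}.$$

Thus $Q(E\cap\{\iota_2\ge2n-2\gamma\})\le2^{-\gamma}$, and so $Q(\mathcal T)\le2^{-\gamma}+24\delta/T$.

*Step 4: change of measure.* If $U<\theta$, then $\Gamma(F|D)<2^\theta p(F|X,W)$. Applying this bound and then summing over $D$, we obtain

$$P(\mathcal T\cap\{U<\theta\})\le2^\theta\sum_{(x,w,f,f')\in\mathcal T}p(x,w)\,p(f|x,w)\,p(f'|x,w)=2^\theta Q(\mathcal T).$$

Therefore $\Pr\{U<\theta\}\le1-P(\mathcal T)+2^\theta Q(\mathcal T)\le\xi$. ∎

### C. Networks that force many combinations

A *ladder* on a pair of nodes $W^0$ is a sequence of pairs of relays $W^1,W^2,\ldots$, where both relays of $W^{t+1}$ have $W^t$ as their parents.

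A *chain* on $g$ inputs, with lengths $t_2,\ldots,t_g\ge1$, is built as follows. Let $Z_1$ be the first input. For $s=2,\ldots,g$, build a ladder $W_s^1,\ldots,W_s^{t_s}$ on the pair formed by $Z_{s-1}$ and the $s$th input. Write $W_s=W_s^{t_s}$, and let $Z_s$ be a relay with parents $W_s$.

A *mixer* consists of $r$ chains with the same lengths on disjoint blocks of $g$ inputs, followed by one relay $F$ whose parents are their last nodes. We indicate the $i$th chain by a superscript $(i)$, and use the same letter for a node and its element.

*Proposition 2 (General lower bound):* Let $n\ge81$, and let $g\ge2$ and $r,T\ge1$ be integers with $rg\le k$ and $(g-1)(T+1)+2\le L$. Put

$$N=r(g-1),\qquad u=k-rg+2,\qquad\delta=\frac{\Delta_{\mathcal P}}{un},$$

and define $\xi$ by (12), for any $\theta\ge0$. Then

$$\Delta_{\mathcal P}\ge kN(\theta-\theta\xi-2). \tag{14}$$

If moreover $\mathcal P$ delivers $A$ messages with error $1/4$, then

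$$\log A\le kn-kN(\theta-2\theta\xi-4)+2. \tag{15}$$

*Proof:* We build a mixer on the inputs $1,\ldots,rg$. For $1\le i\le r$ and $2\le s\le g$, let $S=S(i,s)$ consist of these inputs except the first $s$ of block $i$. We call the inputs outside $S$ *free*, and arrange them in a cycle. Their number is $v=k-rg+s$, so $v\ge\max\{u,s\}$.

*Step 1: choice of the lengths.* Suppose $t_2,\ldots,t_{s-1}\le T$ have been chosen. Consider the ladder at stage $s$ of chain $i$, and let $I_t=I(X;W_s^t|X_S)$. By exchangeability, $I_t$ does not depend on $i$. By (8) and data processing, $2n\ge I_1\ge I_2\ge\cdots$.

For $a=1,\ldots,\lfloor v/2\rfloor$, build a copy of the chain up to $W_s^{T+1}$ on the $s$ consecutive free inputs ending at position $2a$ of the cycle. Let the destination observe the final pair of every copy, the inputs in $S$, and the last free input if $v$ is odd. Copy $a$ contains disjoint paths from the free inputs $2a-1$ and $2a$ to its final pair, so this network is admissible. Lemma 2 and exchangeability give

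$$2n-I_{T+1}\le\frac{\Delta_{\mathcal P}}{\lfloor v/2\rfloor}\le3\delta n.$$

Hence there exists $t_s\in\{1,\ldots,T\}$ with $I_{t_s}-I_{t_s+1}\le3\delta n/T$. With this choice, (10) and (11) hold for $W=W_s^{(i)}$ and $D=Z_s^{(i)}$. The resulting mixer has depth at most $(g-1)(T+1)+2\le L$.

*Step 2: the output of the mixer is informative.* Fix $i$ and $s$, and take $v$ copies of the mixer. In copy $a$, replace the first $s$ inputs of block $i$ by the $s$ consecutive free inputs starting at position $a$. Let the destination observe the $v$ outputs and the inputs in $S$. Routing the free input $a$ through copy $a$ shows that this network is admissible. Lemma 2 and exchangeability give $I(X;F|X_S)\ge n-\Delta_{\mathcal P}/v$, which implies (9).

Furthermore, $F$ is computed from $Z_s^{(i)}$, $X_S$, and labels independent of $(X,W_s^{(i)},Z_s^{(i)})$. Lemma 3 therefore applies, and

$$U_{i,s}=\log\frac{p(F|X,Z_s^{(i)})}{p(F|X,W_s^{(i)})}\quad\text{satisfies}\quad\Pr\{U_{i,s}<\theta\}\le\xi.$$

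*Step 3: the costs add up.* Let $\mathbf Z=(Z_g^{(1)},\ldots,Z_g^{(r)})$, and put

$$J=n-\log\frac{p(F|X)}{\pi(F)},\qquad U'_{i,s}=\log\frac{p(F|X,W_s^{(i)})}{p(F|X,Z_{s-1}^{(i)})},\qquad U_0=\log\frac{p(\mathbf Z|X,F)}{\prod_ip(Z_g^{(i)}|X,F)}.$$

The chains are independent given $X$, and $Z_1^{(i)}$ is part of $X$. Using (8), Bayes' rule, and telescoping, we obtain

$$J\ge\log\frac{p(F|X,\mathbf Z)}{p(F|X)}=U_0+\sum_i\log\frac{p(F|X,Z_g^{(i)})}{p(F|X)}=U_0+\sum_{i,s}(U_{i,s}+U'_{i,s}).$$

Given $X$, the sequence $Z_{s-1}^{(i)}\to W_s^{(i)}\to Z_s^{(i)}\to F$ is a Markov chain. Hence each of the $2N+1$ variables on the right is the logarithm of the ratio of a true conditional law to another conditional law, and satisfies the hypothesis of Lemma 1. Since $(\theta-U)_+\le\theta\,1_{\{U<\theta\}}+(-U)_+$, it follows that

$$\mathbb E(N\theta-J)_+\le N\theta\xi+0.54(2N+1)\le N(\theta\xi+2). \tag{16}$$

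*Step 4: the final network.* Take $k$ copies of the mixer, one on each cyclic shift of the $k$ inputs, and let the destination observe their outputs $Y=(F_1,\ldots,F_k)$. This network is admissible. Lemma 2 and (1) give

$$kn-\Delta_{\mathcal P}\le kI(X;F|\omega)\le k(n-\mathbb EJ),$$

and (14) follows from (16).

Let $J_a$ be the variable $J$ of copy $a$, and let $b=kN(\theta-2\theta\xi-4)$. By (16) and Markov's inequality, $\sum_aJ_a\ge b$ with probability at least $1/2$. On this event, $p(Y|X)\le2^{kn-b}\pi^k(Y)$. For every $\omega$ the decoding regions of the $A$ messages are disjoint, so

$$\frac14\le\Pr\Big\{\text{correct decoding and }\sum_aJ_a\ge b\Big\}\le\frac{2^{kn-b}}{A}.$$

This is (15). ∎

### D. Proofs of Theorems 1 and 2

*Proof of Theorem 1:* Only the lower bound remains. Write $\rho=\Delta_{\mathcal P}/(kn)$ and $x=\Delta_{\mathcal P}/k^2$, and assume $\rho\le2^{-15}$. We apply Proposition 2 with $g=2$, $r=\lceil k/4\rceil$, and $T=L-3\ge L/4$. Then $u\ge k/2$ and $\delta\le2\rho$. Let

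$$\beta=2^{-n/7}+48\rho/T\le2^{-9},\qquad\ell=\log(1/\beta),\qquad\theta=\ell-3.$$

We have $\xi\le76\rho+2^{1-n/7}+1/8\le1/4$, so (14) gives

$$x\ge\tfrac14\left(\tfrac34(\ell-3)-2\right)\ge\ell/16>1/2.$$

If $2^{-n/7}\ge48\rho/T$, then $\ell\ge n/8$ and $\rho=xk/n\ge1/64$, a contradiction. Hence $2^{-16x}\le\beta\le96\rho/T\le384xk/(nL)$. Since $x>1/2$, this yields

$$2^\lambda\le2+384x\,2^{16x}\le2^{32x},$$

that is, $\Delta_{\mathcal P}\ge k^2\lambda/32$. ∎

*Proof of Theorem 2:* Fix an integer $G\ge\max\{4,8/\epsilon\}$. If $k\le G^2$, take $r=1$ and $g=k$. Otherwise take $g=G$ and $r=\lfloor k(G-1)/G^2\rfloor$. In both cases,

$$g\le G^2,\qquad u\ge k/G^2,\qquad N\ge(1-3/G)(k-1).$$

Take $T=\lfloor(L-2)/(g-1)\rfloor-1$, which is at least $L/(2G^2)$ for large $K$. Below, $o(1)$ denotes a quantity tending to zero as $K\to\infty$, uniformly in $k$, $n$, and $L$.

(a) We may assume $\Delta_{\mathcal P}\le k^2\lambda$. Then $\delta\le G^2k\lambda/n\le G^2/K$. For large $K$ we also have $2^{-n/7}\le2^{-\lambda}$ and

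$$24\delta/T\le48G^4\lambda k/(nL)\le96G^4\lambda2^{-\lambda}.$$

Since $\lambda\ge\log K$, the choice $\theta=(1-1/G)\lambda$ gives $\xi=o(1)$. By (14), $\Delta_{\mathcal P}\ge(1-4/G-o(1))k(k-1)\lambda$.

(b) We may assume $\log A\ge kn-k^2\log L$. By (4),

$$\Delta_{\mathcal P}\le k^2\log L+kn/K+1\le3kn/K,$$

so $\delta\le3G^2/K$. For large $K$, both $2^{-n/7}$ and $24\delta/T$ are at most $1/L$. The choice $\theta=(1-1/G)\log L$ gives $\xi=o(1)$, and (15) yields $\log A\le kn-(1-4/G-o(1))k(k-1)\log L$. ∎

## VI. Short packets

We now show that a short packet combined with many others is mostly forgotten. Put $H=2(n+1)(n+3+\log k)$.

*Lemma 4 (Absorption):* Let $r<k$, and let $Z_0,\ldots,Z_r$ be elements that are exchangeable given $\omega$. Consider a new relay whose parents are $Z_0$ and a uniformly random subset of $Z_1,\ldots,Z_r$, listed in random order. Let $P$ be the law of its element given $(\omega,Z_0,\ldots,Z_r)$. Then there is a law $Q$, depending only on $(\omega,Z_1,\ldots,Z_r)$, such that

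$$\mathbb E\,D(P\|Q)\le H/(r+1).$$

*Proof:* Fix $\omega$ and the $Z_i$. Let $V_0,\ldots,V_r$ be independent uniform bits. Let $F$ be the element of a relay whose parents are the $Z_i$ with $V_i=1$, in random order; if there are none, let $F$ have law $\pi$. By independence and (8),

$$\sum_iI(V_i;F)\le I(V_0,\ldots,V_r;F)\le n.$$

Given $V_0=1$, the law of $F$ is $P$. Given $V_0=0$, it is a law $Q_0$ that does not depend on $Z_0$. Averaging over $\omega$ and the $Z_i$, exchangeability and (2) give $\mathbb E\,h^2(P,Q_0)\le2n/(r+1)$.

Let $Q=(1-1/k)Q_0+\pi/k$. By convexity,

$$\mathbb E\,h^2(P,Q)\le\frac{2n}{r+1}+\frac2k\le\frac{2(n+1)}{r+1}.$$

Also, $P\le k2^nQ$ by (8). The claim follows from (3). ∎

*Proof of Theorem 3:* Start $k$ paths at the randomly permuted inputs. Partition them into $l=\lceil\log(1+k/n)\rceil$ groups, where group $t$ has $2^{t-1}n$ paths, except that the last group may be smaller.

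In round $t=1,\ldots,l$, the paths of group $t$ stop, and the destination observes the list $B_t$ of their last elements. Every remaining path is extended by one relay. The parents of this relay are the last node of its own path and an independent uniformly random subset of the nodes of $B_t$, in random order. The $k$ paths are disjoint and the depth is $l\le L$, so the network is admissible.

By induction, the last elements of the paths present at the start of any round are exchangeable given $\omega$. Given $M$, $\omega$, and all elements created before round $t$, the elements created in that round are independent, and each has a law as in Lemma 4 with $r=2^{t-1}n$. We apply (1) with the product of the corresponding laws $Q$, which depend only on $(\omega,B_t)$. For $t<l$, this gives

$$I(M;B_{t+1}|\omega,B_1,\ldots,B_t)\le2^tn\cdot\frac{H}{2^{t-1}n+1}\le2H.$$

Finally, $I(M;B_1|\omega)\le n^2$. The chain rule yields $R(\mathcal P)\le n^2+2H(l-1)$, which proves the theorem. ∎

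We remark that relays with many parents are not essential in Sections V and VI. The proofs only use (8) for their outputs, so each can be replaced by a binary tree of relays. This increases the depth by at most $\lceil\log k\rceil$ in Section V, and multiplies it by at most $\lceil\log k\rceil$ in Section VI.

## VII. Conclusion

We have shown that the header of random network coding is a cost of not knowing the topology, and that it persists under arbitrary processing at the relays. For deep networks and long packets, the affine geometry is asymptotically optimal among all protocols, and hence among all matroids. Table I summarizes the results.

| Regime | Every protocol | RANC |
|---|---|---|
| $n\ge81$, $L\ge4$ | Overhead $\Omega(\min\{kn,k^2\lambda\})$ | Overhead $O(\min\{kn,k^2\lambda\})$ |
| $L\to\infty$, $n\gg k\lambda$ | Overhead $\ge(1-o(1))k(k-1)\lambda$ | Attains this if $k\to\infty$ or $\lceil\lambda\rceil$ divides $n$ |
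| $\log k\le n\le k$, $L\ge1+\log(1+k/n)$ | Throughput $O(n^2\log k)$ | Throughput $\Omega(n^2/\log L)$ if $n\ge2\lceil\log2L\rceil$ |

TABLE I. Converse bounds and performance of RANC.

Three questions remain open. First, when $n$ is comparable to $k\lambda$, we determine the overhead only up to a constant factor. Second, for bounded $k$, we do not know whether the bits lost by rounding a packet to whole symbols can be recovered. Third, our bounds for short packets differ by a factor $O(\log k\log L)$.

## References

[1] T. Ho, M. Médard, R. Koetter, D. R. Karger, M. Effros, J. Shi, and B. Leong, "A random linear network coding approach to multicast," *IEEE Trans. Inf. Theory*, vol. 52, no. 10, 2006.

[2] P. A. Chou, Y. Wu, and K. Jain, "Practical network coding," in *Proc. Allerton Conf.*, 2003.

[3] R. Kötter and F. R. Kschischang, "Coding for errors and erasures in random network coding," *IEEE Trans. Inf. Theory*, vol. 54, no. 8, 2008.

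[4] M. Gadouleau and A. Goupil, "A matroid framework for noncoherent random network communications," arXiv:1001.5178, 2010.

[5] J. Zumbrägel, "Designs and codes in affine geometry," arXiv:1605.03789, 2016.

[6] D. Heinlein and S. Kurz, "Asymptotic bounds for the sizes of constant dimension codes and an improved lower bound," arXiv:1705.03835, 2017.

[7] D. Silva, F. R. Kschischang, and R. Kötter, "Communication over finite-field matrix channels," *IEEE Trans. Inf. Theory*, vol. 56, no. 3, 2010.

[8] M. Jafari Siavoshani, S. Mohajer, C. Fragouli, and S. N. Diggavi, "On the capacity of noncoherent network coding," *IEEE Trans. Inf. Theory*, vol. 57, no. 2, 2011.

[9] M. Jafari, L. Keller, C. Fragouli, and K. Argyraki, "Compressed network coding vectors," in *Proc. IEEE ISIT*, 2009.

[10] S. Yang and R. W. Yeung, "Batched sparse codes," *IEEE Trans. Inf. Theory*, vol. 60, no. 9, 2014.

[11] B. Haeupler and D. R. Karger, "Faster information dissemination in dynamic networks via network coding," in *Proc. ACM PODC*, 2011.

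[12] A. Rasala Lehman and E. Lehman, "Complexity classification of network information flow problems," in *Proc. ACM-SIAM SODA*, 2004.

[13] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, vol. 56, no. 5, 2010.

[14] U. Niesen, C. Fragouli, and D. Tuninetti, "On the capacity of line networks," *IEEE Trans. Inf. Theory*, vol. 53, no. 11, 2007.

[15] Z. Bar-Yossef, T. S. Jayram, R. Kumar, and D. Sivakumar, "An information statistics approach to data stream and communication complexity," *J. Comput. Syst. Sci.*, vol. 68, no. 4, 2004.

[16] A. Drucker, "New limits to classical and quantum instance compression," *SIAM J. Comput.*, vol. 44, no. 5, 2015.

[17] Y. Yang and A. R. Barron, "An asymptotic property of model selection criteria," *IEEE Trans. Inf. Theory*, vol. 44, no. 1, 1998.
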